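\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Power-Law Persistence of Kardar-Parisi-Zhang Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the one-dimensional Kardar-Parisi-Zhang (KPZ) equation with flat
initial condition we prove that the height stays on a given side of its
mean from time $t_0$ to time $t$ with probability
$(t_0/t)^{\theta_\pm+o(1)}$. The exponents are positive and finite. They
depend neither on $t_0$ nor on the coefficients of the equation, apart
from the sign of the nonlinearity. In the scaling limit $t_0\to\infty$
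the power law holds up to constant factors, which excludes logarithmic
corrections. For a large threshold $ct^{1/3}$ at the KPZ fixed point we
obtain the exact asymptotics $\theta_+\simeq\frac43(c/3)^{3/2}$, whereas
the exponent for staying below $-ct^{1/3}$ grows at least as $c^3$.
\end{abstract}

\maketitle

How long does a fluctuation keep its sign? The answer depends on the whole
history of a random process, and is hard to obtain even when the
distribution at each instant is known exactly \cite{bms}. Growing
interfaces are a standard example. The height at one site is not
Markovian, and for nonlinear growth it is not Gaussian either.

We study the Cole-Hopf solution of the KPZ equation \cite{kpz}
\be
\label{kpz}
\partial_t h=\nu\,\partial_x^2h+\frac{\lambda}{2}(\partial_xh)^2+\eta,
\qquad h(x,0)=0,
\ee
on the real line, with space-time white noise $\eta$. Writing
$\bar h(t)=\EE h(0,t)$, the persistence probabilities are
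\be
P_\pm(t_0,t)=\PP\big[\pm(h(0,s)-\bar h(s))>0
\text{ for all } t_0\le s\le t\big].
\ee
Building on an analysis of linear growth equations \cite{five}, Kallabis
and Krug \cite{kk} proposed that $P_\pm\sim(t_0/t)^{\theta_\pm}$. Their
simulations of two lattice models, with microscopic $t_0$, gave
$\theta_+=1.18\pm0.08$ and $\theta_-=1.64\pm0.08$ for $\lambda>0$. Their
analytic bounds concern a Gaussian process with the KPZ covariance and do
not apply to (\ref{kpz}). Takeuchi and Sano \cite{ts} later measured
$\theta_+\approx1.35$ and $\theta_-\approx1.85$ in liquid crystal
turbulence, and suggested that the choice of $t_0$ explains the difference.

The scaling limit of (\ref{kpz}) has since been constructed and identified
\cite{mqr,dov,wu}, and two-time correlations are well understood
\cite{twotime,cgh}. There are also exact results on {\em spatial}
persistence at a fixed time \cite{ff,fl}. Closest to our problem is the
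work of Ferrari and Liu \cite{fl}, who evaluate the spatial decay rate at
high thresholds and deduce its existence at all thresholds from the FKG
inequality. For temporal persistence from a flat surface, the evidence for
a power law has to our knowledge remained numerical and experimental.

In this paper we prove the power law. The FKG argument carries over to the
scale invariant limit, where it defines an exponent and gives a one-sided
bound. It does not show that the exponent is nonzero, it allows
corrections to the power law, and it does not identify the decay of $P_\pm$
at fixed $t_0$. These three points require an approximate converse of the
FKG inequality. We derive one by restarting the growth from a deterministic
barrier and showing that near misses of the threshold are rare.

{\em Main results.}
Changing the sign of $\lambda$ exchanges $P_+$ and $P_-$, so we take
$\lambda>0$. By rescaling $x$, $t$ and $h$ we may assume $\nu=1/4$,
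$\lambda=1/2$ and unit noise strength, and we add $t/12$ to $h$ to remove
the asymptotic velocity. The solution with initial condition $g$ and its
scaling limit, the KPZ fixed point, are
\be
\label{var}
h^g(y,t)=\ln\int e^{g(x)+H(x,0;y,t)}dx,\qquad
\fh^g(y,t)=\max_x\,[g(x)+\cL(x,0;y,t)].
\ee
Here $H$ is the narrow wedge solution and $\cL$ is the directed landscape
\cite{dov}. We omit the superscript when $g=0$. The variable
$2^{2/3}\fh(0,1)$ has the GOE Tracy-Widom law, and we set
$m=\EE\fh(0,1)$. For any threshold $c\in\mathbb R$ let
\be
\cP_\pm(c;r)=\PP\big[\pm(\fh(0,t)-ct^{1/3})>0
\text{ for all }1\le t\le r\big].
\ee
We prove three statements.

(I) For every $c$ there are $\theta_\pm(c)\in(0,\infty)$ and $a=a(c)>0$
such that
\be
\label{I}
a\,r^{-\theta_\pm(c)}\le\cP_\pm(c;r)\le r^{-\theta_\pm(c)}
\qquad\text{for all } r\ge1 .
\ee

(II) Put $\theta_\pm=\theta_\pm(m)$. For the KPZ equation and every $t_*>0$,
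\be
\label{II}
\lim_{r\to\infty}\ \sup_{t_0\ge t_*}
\left|\frac{\ln P_\pm(t_0,rt_0)}{\ln r}+\theta_\pm\right|=0 .
\ee
Moreover $P_\pm(t_0,rt_0)\to\cP_\pm(m;r)$ as $t_0\to\infty$ at fixed $r$.

(III) At large thresholds,
\be
\label{III}
\lim_{c\to\infty}\frac{\theta_+(c)}{c^{3/2}}=\frac{4}{9\sqrt3},
\qquad
\liminf_{c\to\infty}\frac{\theta_-(-c)}{c^{3}}>0 .
\ee

By (II), microscopic and macroscopic choices of $t_0$ lead to the same
exponents for (\ref{kpz}). By (I), the effective exponent
$-\ln\cP_\pm/\ln r$ never lies below the true one, and exceeds it by at
most $\ln(1/a)/\ln r$. By (III), $\theta_+(m+c)<\theta_-(m-c)$ for large
$c$, while for a Gaussian interface the two would be equal.

{\em Properties of the dynamics.}
Throughout, $C$ and $\kappa$ are positive constants which may change from
line to line, and $\cF_s$ denotes the history of the kernel $H$ or $\cL$
on $[0,s]$. Our barriers are
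\be
w(x)=(1+|x|)^{1/4},\qquad
w_u(x)=u^{1/3}w(u^{-2/3}x)=u^{1/6}(u^{2/3}+|x|)^{1/4}.
\ee
The function $w_u$ increases with $u$ and has slope at most $u^{-1/3}$. It
satisfies $w_u\ge u^{1/3}$, and $Mw_u\le w_{M^6u}$ for $M\ge1$. We use the
following known facts.

(F1) Both kernels $\Phi=H,\cL$ are continuous, homogeneous in time and
independent on disjoint time intervals. They obey composition laws, so
that (\ref{var}) can be restarted at any time. At fixed times $s<t$, the
field $\Phi(x,y)+(x-y)^2/(t-s)$ is stationary in $(x,y)$ and symmetric in
law under $x\leftrightarrow y$, and
\be
\label{quad}
\Phi(x,y)+\Phi(x',y')\ge\Phi(x,y')+\Phi(x',y)
\qquad(x\le x',\ y\le y').
\ee
The law of $\cL$ is invariant when height, space and time are scaled by
$u^{1/3}$, $u^{2/3}$ and $u$ \cite{dov,ajrs}.

(F2) There is a random $\cC$ with $\PP[\cC>z]\le Ce^{-\kappa z^{3/2}}$ such
that, for all $x,y$ and $0\le s<t\le6$,
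\be
\label{shape}
|\cL(x,s;y,t)+(x-y)^2/(t-s)|\le\cC\,[w(x)+w(y)].
\ee
On compact sets the Airy sheet $S(x,y)=\cL(x,0;y,1)$ is $1/3$-H\"older,
with a constant obeying the same kind of tail bound
(Ref.~\cite{dov}, Corollary 10.7 and Proposition 1.6). The variable
$\chi=S(0,0)$ has the GUE Tracy-Widom law, so that
$-\ln\PP[\chi>z]\simeq\frac43z^{3/2}$ and
$-\ln\PP[\chi<-z]\simeq z^3/12$ as $z\to\infty$.

(F3) Two events depending on $S$ in a fixed square and in its translate by
$(k,k)$, respectively, have covariance at most $Ce^{-\kappa|k|^3}$ in
absolute value \cite{hp}.

(F4) Every moment of $t^{-1/3}\sup_{0\le y\le t^{2/3}}|H(0,0;y,t)|$ is
bounded uniformly in $t\ge1$. This combines Theorem 1.3 of \cite{cgh} with
the one-point tail bounds of \cite{cg}.

(F5) Let $g$ be continuous with $|g|\le Cw$, and put
$g_u(x)=u^{1/3}g(u^{-2/3}x)$. As $u\to\infty$, the process
$u^{-1/3}h^{g_u}(0,ut)$ converges in law to $\fh^g(0,t)$, locally uniformly
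in $t>0$. Under the same scaling $H$ converges to $\cL$ \cite{wu}.

(F6) For either dynamics, the values of the kernel and of the solutions,
together with their extrema over compact sets, are {\em associated}: two
increasing events, or two decreasing events, are nonnegatively correlated.
Indeed, $H$ is a limit of lattice polymer free energies, which are
increasing functions of independent weights \cite{akq}, and association is
preserved by increasing maps and by limits in law \cite{epw}.

We note two consequences. First, if $X$ is a continuous associated process
on a compact set, then
\be
\label{pos}
\PP[X(z)>0]>0\text{ for every }z
\quad\Longrightarrow\quad\PP[\min X>0]>0 .
\ee
Each point has a closed neighborhood on which $X>0$ with positive
probability, and (F6) is applied to a finite subcover. Second, let
$|g|\le Mw$ with $M\ge1$, and let $(x,y)$ maximize
$g(x)+\cL(x,0;y,s)+\cL(y,s;0,t)$, where $0<s<t\le6$. Comparing with
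$x=y=0$ and using (\ref{shape}) gives
$(x-y)^2+y^2\le C(M+\cC)(1+|x|+|y|)$. Hence
\be
\label{loc}
|x|+|y|\le C(M+\cC).
\ee

{\em Restart bounds.}
For a solution of either dynamics, let $N_s$ be the smallest $N\ge1$ such
that the profile at time $s$ lies between $-w_{Ns}$ and $w_{Ns}$. We claim
that for $t>s$ (with $t\ge s+1$ for the KPZ equation)
\be
\label{N}
N_t\le\xi\,\max(N_s\,s/t,\,1),
\ee
where $\xi\ge1$ is independent of $\cF_s$ and has all moments bounded
uniformly in $s$ and $t$.

To prove this, put $\tau=t-s$ and
\[
\Xi=\sup_{x,y}\frac{|\Phi(x,s;y,t)+(x-y)^2/\tau|}{w_\tau(x)+w_\tau(y)} .
\]
The moments of $\Xi$ are uniformly bounded. For $\cL$ this follows from
(\ref{shape}) by scaling. For $H$, measure lengths in units of $\tau^{2/3}$
and heights in units of $\tau^{1/3}$. On the unit square (\ref{quad}) gives
\[
H(0,y)+H(x,0)-H(0,0)\le H(x,y)\le H(0,y)+H(x,1)-H(0,1).
\]
By (F4) and (F1), the supremum of $|H+(x-y)^2|$ on any unit square
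therefore has bounded moments. Summing over squares, we get
$\EE\Xi^p\le C\sum_{k,l\in\mathbb Z}[w(k)+w(l)]^{-p}<\infty$ for $p>8$.

Now suppose that the profile $g$ at time $s$ obeys $|g|\le w_v$ with
$v\ge\tau$. Setting $z=(x-y)/\tau^{2/3}$, we have
\[
|g(x)+\Phi(x,s;y,t)+\tau^{1/3}z^2|
\le(1+2\Xi)\,w_v(y)+(1+\Xi)\,\tau^{1/3}|z| .
\]
Maximize over $x$, or integrate the exponential; the Gaussian integral adds
at most $C(1+\ln\tau)\le C\tau^{1/3}$. Since $\tau^{1/3}\le w_v$, the
profile at time $t$ is bounded in absolute value by
$C(1+\Xi)^2w_v\le w_{\xi v}$, with $\xi=C^6(1+\Xi)^{12}$. The choice
$v=\max(N_ss,t)$ gives (\ref{N}). The choice $s=0$, $v=t$ shows that for
initial conditions $|g|\le w$ all moments of $N_t$ are bounded uniformly in
$t\ge1$.

We now turn to the fixed point. Fix $c$ and a sign $\sigma=\pm$, on which
constants may depend, and write $\cP(r)=\cP_\sigma(c;r)$. Let
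$\hat\fh=\fh^{\sigma w}$ be the solution started from the barrier that
favors persistence. Define the events
\begin{align*}
A(s,t)&=\{\sigma(\fh(0,t')-ct'^{1/3})>0\text{ for all }s\le t'\le t\},\\
E(s,t)&=\{\sigma(\hat\fh(0,t')-ct'^{1/3})\ge0\text{ for all }s\le t'\le t\}.
\end{align*}
Then $A(s,t)\subset E(s,t)$ and $\PP[A(s,t)]=\cP(t/s)$. Put
$Q(r)=\PP[E(1,r)]$ for $r\ge1$, and $Q(r)=1$ for $r<1$.

By (F6), $\cP(rr')\ge\cP(r)\cP(r')$, and $\cP(2)>0$ by (\ref{pos}).
Fekete's lemma then yields, as in \cite{fl}, a finite exponent
\be
\label{fekete}
\theta=-\lim_{r\to\infty}\frac{\ln\cP(r)}{\ln r},
\qquad\cP(r)\le r^{-\theta}.
\ee
With $b=-\log_2\cP(2)$ we also have $\cP(\Lambda)\ge\cP(2)\Lambda^{-b}$.
Since $Q(r)\ge Q(r/\Lambda)\cP(\Lambda)$ by (F6), it follows that
\be
\label{fill}
Q(r/\Lambda)\le C\Lambda^bQ(r),\qquad Q(r)\ge\kappa r^{-b}
\qquad(r,\Lambda\ge1).
\ee

The estimates in the opposite direction are, for $s,r\ge1$ and every $p>0$,
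\begin{align}
\label{restart}
\PP[E(s,rs)\,|\,\cF_s]&\le C\,N_s^b\,Q(r),\\
\label{lyap}
\EE[N_s^p;\,E(1,s)]&\le C_p\,Q(s),
\end{align}
where $N_s$ refers to $\hat\fh$.

For (\ref{restart}), note that $|ct^{1/3}-c(t-s)^{1/3}|\le|c|s^{1/3}$ and
that $w_{N_ss}+|c|s^{1/3}\le w_u$ with $u=(1+|c|)^6N_ss$. The dynamics
preserves order and commutes with the addition of constants. Let
$\tilde\fh$ be the solution restarted at time $s$ from $\sigma w_u$, with
time $\tau$ counted from the restart. On $E(s,rs)$ it satisfies
$\sigma(\tilde\fh(0,\tau)-c\tau^{1/3})\ge0$ for $0<\tau\le(r-1)s$. By
scaling, this has conditional probability at most $Q((r-1)s/u)$. For
$r\ge2$ we conclude by (\ref{fill}), and for $r<2$ the bound is trivial.

The proof of (\ref{lyap}) is a Lyapunov argument of the kind used for
killed Markov chains \cite{cv}. It suffices to take $p>b$. Let
$U(s)=\EE[N_s^p;E(1,s)]/Q(s)$. Then (\ref{N}) and (\ref{fill}) give
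\[
U(\Lambda s)\le C\Lambda^b\,[\Lambda^{-p}U(s)+1],
\]
with $C$ independent of $\Lambda$. Choose $\Lambda$ so that
$C\Lambda^{b-p}\le1/2$. As $U$ is bounded on $[1,\Lambda]$, it is bounded
on $[1,\infty)$.

Together, (\ref{restart}) and (\ref{lyap}) give $Q(sr)\le CQ(s)Q(r)$.
Fekete's lemma now provides an exponent $\theta'$ with
\be
\label{sub}
Q(r)=r^{-\theta'+o(1)},\qquad Q(r)\ge\kappa\,r^{-\theta'}.
\ee
Here $0\le\theta'\le\theta$, because $\cP\le Q\le1$. To obtain (I) we must
show that the favorable initial condition gains only a constant factor.

{\em Near misses.}
Let $I\subset[2,5]$ be a closed interval, let $\ell$ be continuous on $I$,
and let $g$ be continuous with $|g|\le n^{1/40}w$ for an integer $n\ge1$.
We show that $Y=\min_{t\in I}\sigma(\fh^g(0,t)-\ell(t))$ satisfies
\be
\label{miss}
\PP[0\le Y<n^{-1/3}]\le C\,n^{-1/20},
\ee
with an absolute constant $C$. The plan is to raise the height at all times
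in $I$ while hardly changing its law. Perturbations of this type are used
to bound fluctuations from below in first passage percolation \cite{fpp}.
The landscape has no underlying weights that could be shifted, so we
improve it in a sparse random set of small cells. We may assume that $n$ is
large.

First we discretize the optimal paths. The functions
\[
S_i(z,z')=n^{1/3}\cL\big(n^{-2/3}z,\tfrac in;\,n^{-2/3}z',\tfrac{i+1}n\big),
\qquad0\le i<n,
\]
are independent Airy sheets, and
\be
\label{chain}
\fh^g(0,t)=\max_{z_0,\dots,z_n}\Big[g(n^{-2/3}z_0)
+n^{-1/3}\sum_iS_i(z_i,z_{i+1})+\cL(n^{-2/3}z_n,1;0,t)\Big].
\ee
For each $t\in I$ choose an optimal $z_n$, and then choose
$z_{n-1},\dots,z_0$ in turn as the smallest optimal values. By
(\ref{quad}), $z_i$ is a nondecreasing function of $z_{i+1}$, and this
function does not depend on $t$. We call the integer sequence
$k_i=\lfloor z_i\rfloor$ a skeleton.

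Assume $\cC\le n^{1/40}$, which fails with probability at most $C/n$. By
(\ref{loc}), $|z_i|\le Cn^{2/3+1/40}$, so all skeletons take values in
$Z=\{k\in\mathbb Z:|k|\le n^{7/10}\}$. They are totally ordered
coordinatewise, so there are at most $(n+1)|Z|$ of them. Along an optimal
path, (\ref{shape}) also gives
\be
\label{weight}
\sum_iS_i(z_i,z_{i+1})
=n^{1/3}\cL(n^{-2/3}z_0,0;n^{-2/3}z_n,1)\ge-n .
\ee

Next we show that many steps of each skeleton can be improved. Let
$\zeta_i(k,l)$ be the supremum of $|S_i(z,z')+(z-z')^2|$ on
$[k,k+1]\times[l,l+1]$. Its law does not depend on $i,k,l$, and
$\EE e^{\zeta_i}<\infty$ by (F2). For an integer sequence write
$\zeta_i=\zeta_i(k_i,k_{i+1})$ and $\Delta_i=|k_{i+1}-k_i|$. By
independence of the sheets, the sum of $\exp\sum_i(\zeta_i-\Delta_i)$ over
all integer sequences with $k_0\in Z$ has mean at most $|Z|C^n$. Except
with probability $|Z|e^{-n}$, all these sequences therefore obey
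\[
\sum_i\zeta_i\le\sum_i\Delta_i+Cn .
\]
For an optimal path put $d_i=|z_{i+1}-z_i|$. Then (\ref{weight}) gives
$\sum d_i^2\le\sum\zeta_i+n\le\sum d_i+Cn$, whence $\sum d_i^2\le Cn$.
Consequently $\sum(\zeta_i+\Delta_i)\le Kn/2$ for an absolute constant $K$.
Every skeleton thus has at least $n/2$ {\em regular} steps, meaning steps
with $\zeta_i+\Delta_i\le K$. At a regular step $S_i(z_i,z_{i+1})\le K$,
and both $z_i$ and $z_{i+1}$ lie in $[k_i-K,k_i+K+1]$.

We now construct the perturbation. Let $\mu$ be the law of $S$, and let
$G_k$ be the event that $S\ge K+1$ throughout $[k-K,k+K+1]^2$. Its
probability $\pi$ does not depend on $k$ and is positive by (\ref{pos}). By
(F6), $\mu(\,\cdot\,|G_k)$ stochastically dominates $\mu$, so the two laws
have a pointwise ordered coupling \cite{strassen}. Put $\rho=n^{-9/10}$.
Take independent marks $J_i$, independent of $\cL$, with
$\PP[J_i=k]=\rho$ for each $k\in Z$; with the remaining probability
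$1-\rho|Z|$ the mark is empty. If $J_i$ is empty set $S_i'=S_i$. If $J_i=k$
use the coupling, independently for each $i$, to draw $S_i'\ge S_i$ with
law $\mu(\,\cdot\,|G_k)$. Define $\fh'$ and $Y'$ by substituting the $S_i'$
in (\ref{chain}).

Given $\cL$, the probability that a skeleton has no regular step with
$J_i=k_i$ is at most $(1-\rho)^{n/2}\le\exp(-n^{1/10}/2)$. One such step
raises the weight of the path by at least $n^{-1/3}$, and no step lowers
it. A union bound over the skeletons shows that, except with probability
$C/n$,
\be
\label{gain}
\fh'(0,t)\ge\fh^g(0,t)+n^{-1/3}\qquad\text{for all }t\in I .
\ee

On the other hand, the $S_i'$ are independent, and each has density
$1+\rho\sum_{k\in Z}(1_{G_k}/\pi-1)$ with respect to $\mu$. By (F3) this
density has variance at most $C\rho^2|Z|$. The joint density then has
variance at most $\exp(Cn\rho^2|Z|)-1\le Cn^{-1/10}$. Hence the laws of $Y$
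and $Y'$ differ by at most $Cn^{-1/20}$ in total variation. For $\sigma=+$,
(\ref{gain}) gives
\[
\PP[Y\ge0]\le\PP[Y'\ge n^{-1/3}]+C/n\le\PP[Y\ge n^{-1/3}]+Cn^{-1/20}.
\]
For $\sigma=-$ it gives in the same way
$\PP[Y<n^{-1/3}]\le\PP[Y<0]+Cn^{-1/20}$. This proves (\ref{miss}).

{\em Pure power law.}
Write $Q_n=Q(2^n)$ and $\cP_n=\cP(2^n)$. For $j\ge2$ let
$D_j=E(2^j,2^{j+1})\setminus A(2^j,2^{j+1})$ be the event that the initial
barrier makes a difference on the $j$th scale. We claim that for $n>j$
\be
\label{disc}
\PP[E(1,2^n)\cap D_j]\le C\,2^{-j/120}\,Q_jQ_{n-j}.
\ee

To see this, take $s=2^j/3$ as the unit of time and rescale space and
height accordingly. The window becomes $[3,6]$, and the initial condition of
$\hat\fh$ is bounded in absolute value by $s^{-1/6}w$. Applying (\ref{loc})
to the maximizers for $\fh$ and for $\hat\fh$, we find on this window
\[
|\hat\fh(0,t)-\fh(0,t)|\le Cs^{-1/6}(1+\cC)^{1/4}.
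\]
Put $n_s=\lfloor s^{1/3}\rfloor$. Outside an event whose probability decays
faster than any power of $s$, the right hand side is less than
$n_s^{-1/3}$, and also $N_s^{1/3}\le n_s^{1/40}$. The first condition
implies that on $D_j$ the minimum of $\sigma(\hat\fh(0,t)-ct^{1/3})$ over
the window lies in $[0,n_s^{-1/3})$. The second allows us to apply
(\ref{miss}) conditionally on $\cF_s$, with $\ell(t)=c(1+t)^{1/3}$, because
the rescaled profile at time $s$ is bounded by $w_{N_s}\le N_s^{1/3}w$. By
(\ref{fill}) the exceptional event is negligible, and in the original units
\[
\PP[E(1,2^{j+1})\cap D_j]\le Cs^{-1/60}Q(s)\le C\,2^{-j/60}Q_j .
\]
Next apply (\ref{restart}) at time $2^{j+1}$. The left hand side of
(\ref{disc}) is at most
\[
C\,Q_{n-j-1}\;\EE\big[N_{2^{j+1}}^b;\,E(1,2^{j+1})\cap D_j\big].
\]
The Cauchy-Schwarz inequality, (\ref{lyap}) with $p=2b$, and (\ref{fill})
now give (\ref{disc}).

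Let $2\le k<n$. On $E(1,2^n)$ either $A(2^k,2^n)$ holds, or $D_j$ holds for
some $k\le j<n$. In terms of $q_n=2^{\theta'n}Q_n$ and
$p_n=2^{\theta'n}\cP_n$ this yields the renewal inequality
\be
\label{renewal}
q_n\le2^{\theta'k}p_{n-k}+\sum_{j=k}^{n-1}\alpha_j\,q_{n-j},
\qquad\alpha_j=C\,2^{-j/120}q_j .
\ee
By (\ref{sub}) the $\alpha_j$ are summable and $\inf q_n>0$. By
(\ref{fekete}) and $\theta'\le\theta$ we have $p_n\le1$.

We use (\ref{renewal}) twice. Choosing $k$ with
$\sum_{j\ge k}\alpha_j\le1/2$, we get
$q_n\le2^{\theta'k}+\frac12\max_{i<n}q_i$, so the $q_n$ are bounded.
Choosing $k$ larger, we can then make the sum in (\ref{renewal}) smaller
than $\frac12\inf q_n$, so the $p_n$ are bounded away from zero. Thus
$\theta'=\theta$. Since $\cP$ and $Q$ are monotone,
\be
\label{sharp}
a\,r^{-\theta}\le\cP(r)\le Q(r)\le C\,r^{-\theta}\qquad(r\ge1).
\ee

It remains to exclude $\theta=0$. Let
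$A_\epsilon=\bigcap_{0<\delta<\epsilon}A(\delta,\epsilon)$. By scaling,
$\PP[A_\epsilon]=\lim_{r\to\infty}\cP(r)$ for every $\epsilon>0$. These
events increase as $\epsilon\downarrow0$, so their union has the same
probability. The union belongs to $\bigcap_{\epsilon>0}\cF_\epsilon$, which
contains only events of probability zero or one \cite{dauvergne}. Since
$\cP(1)<1$, we conclude that $\cP(r)\to0$. The lower bound in (\ref{sharp})
then forces $\theta>0$, and (I) is proved.

{\em KPZ equation.}
We now take $c=m$ and write $B(s,t)$ for the event defining
$P_\sigma(s,t)$. Convergence in law does not by itself imply convergence of
persistence exponents, even for Gaussian processes \cite{dm}, so (II) needs
a further argument. In this section $N_s$ refers to the flat solution $h$.

The bound $|h(0,t)|\le(N_tt)^{1/3}$ provides uniform integrability, and
(F5) gives $\bar h(t)=(m+o(1))t^{1/3}$. The minimum of
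$\sigma(\fh(0,t)-mt^{1/3})$ over $[1,r]$ has no atom at zero. Indeed,
$[1,r]$ is a finite union of intervals that can be rescaled into $[2,5]$,
and on each of them we may let $n\to\infty$ in (\ref{miss}). Hence (F5)
implies $P_\sigma(s,rs)\to\cP(r)$ as $s\to\infty$, which is the second
assertion of (II).

For the lower bound on $P_\sigma$ fix $\Lambda\ge2$. By (\ref{sharp}) there
is $s_0\ge t_*$ with $P_\sigma(s,\Lambda s)\ge\frac a2\Lambda^{-\theta}$
for all $s\ge s_0$. The variable $h(0,t)$ is nondegenerate for $t>0$ and
$\bar h$ is continuous, so (\ref{pos}) gives $P_\sigma(t_*,s_0)>0$. By
(F6), for all $t_0\ge t_*$,
\be
\label{lower}
P_\sigma(t_0,rt_0)\ge P_\sigma(t_*,s_0)
\big(\tfrac a2\Lambda^{-\theta}\big)^{1+\ln r/\ln\Lambda}.
\ee

For the upper bound let $s\ge1$ be so large that
$|\bar h(t)-mt^{1/3}|\le s^{1/3}$ on $[s,\Lambda s]$. Let $N$ be a positive
integer and put $u=(2+|m|)^6Ns$. We repeat the comparison used for
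(\ref{restart}). If $N_s\le N$ and $B(s,\Lambda s)$ holds, the solution
$\tilde h$ restarted at time $s$ from $\sigma w_u$ satisfies
$\sigma(\tilde h(0,\tau)-m\tau^{1/3})\ge0$ for
$u\le\tau\le(\Lambda-1)s$. This is a closed condition. By (F5) and
(\ref{sharp}), the upper limit of its probability as $s\to\infty$ is at most
\[
Q\Big(\frac{\Lambda-1}{(2+|m|)^6N}\Big)\le C\,(N/\Lambda)^\theta .
\]
Only the finitely many $N\le\lceil\Lambda\rceil$ matter, since the bound is
trivial for larger $N$. After increasing $s_0=s_0(\Lambda)$ we therefore
have
\be
\label{onestep}
\PP[B(s,\Lambda s)\,|\,\cF_s]\le C\,(N_s/\Lambda)^\theta
\qquad(s\ge s_0),
\ee
with $C$ independent of $\Lambda$. For $0<\epsilon<1$, (\ref{N}) and
H\"older's inequality give
\begin{align*}
\EE[N_{\Lambda s}^\theta\,1_{B(s,\Lambda s)}\,|\,\cF_s]
&\le C_\epsilon\max(N_s/\Lambda,1)^\theta\,
\PP[B(s,\Lambda s)\,|\,\cF_s]^{1-\epsilon}\\
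&\le C_\epsilon\Lambda^{-\theta(1-\epsilon)}N_s^\theta .
\end{align*}
The last step uses (\ref{onestep}) when $N_s\le\Lambda$, and bounds the
probability by one otherwise. We iterate from $s=\max(t_0,s_0)$, where
$\EE N_s^\theta$ is bounded and $s/t_0\le s_0/t_*$. This gives
\be
\label{upper}
P_\sigma(t_0,rt_0)\le C_{\Lambda,\epsilon,t_*}
\big(C_\epsilon\Lambda^{-\theta(1-\epsilon)}\big)^{\ln r/\ln\Lambda}.
\ee
Take logarithms in (\ref{lower}) and (\ref{upper}) and divide by $\ln r$.
Letting $r\to\infty$, then $\Lambda\to\infty$, and finally
$\epsilon\to0$, we obtain (\ref{II}).

{\em Large thresholds.}
The constant in (\ref{III}) is suggested by the upper tail large deviation
principle for $\cL$ \cite{ddv}. There an excess growth velocity $v(t)$ at a
fixed site costs $\frac43\int v^{3/2}dt$, which for $v=d(ct^{1/3})/dt$ on
$[1,r]$ equals $\frac43(c/3)^{3/2}\ln r$. We need the limit $r\to\infty$
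first, and give a direct proof. Fix $1<\Lambda\le2$ and put
$t_k=\Lambda^k$. Constants may now depend on $\Lambda$, but not on $c$.

We begin with the upper bound on $\theta_+(c)$. By (F2) choose $K$ with
$\PP[\inf_{1<t\le\Lambda}\cL(0,1;0,t)\ge-K]\ge1/2$, and put
$c'=\Lambda^{1/3}c+K+1$. Suppose that $\fh(0,1)\ge c'$ and that for
$0\le k<n$
\[
\cL(0,t_k;0,t_{k+1})\ge c'(t_{k+1}^{1/3}-t_k^{1/3}),\qquad
\inf_{t_k<t\le t_{k+1}}\cL(0,t_k;0,t)\ge-Kt_k^{1/3}.
\]
Since $\fh(0,t)\ge\fh(0,t_k)+\cL(0,t_k;0,t)$, the height then exceeds
$ct^{1/3}$ on $[1,t_n]$. The conditions for different $k$ are independent
of each other and of $\fh(0,1)$. By (F6) each pair has probability at least
$\frac12\PP[\chi\ge c'(\Lambda^{1/3}-1)(\Lambda-1)^{-1/3}]$. Therefore
\be
\label{up}
\limsup_{c\to\infty}\frac{\theta_+(c)}{c^{3/2}}\le
\frac43\,\frac{\Lambda^{1/2}(\Lambda^{1/3}-1)^{3/2}}
{(\Lambda-1)^{1/2}\ln\Lambda}.
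\ee

For the lower bound let $V_k=\sup_y[\fh(y,t_k)-w_{t_k}(y)]$. Then
$V_k\le V_{k-1}+t_k^{1/3}M_k$, where the variables
\[
M_k=t_k^{-1/3}\sup_{x,y}\,
[\cL(x,t_{k-1};y,t_k)+w_{t_{k-1}}(x)-w_{t_k}(y)]
\]
are independent and identically distributed. With $\tau=1-1/\Lambda$ we
claim that
\be
\label{Mtail}
\PP[M_k>z]\le C_\gamma e^{-\gamma z^{3/2}}
\qquad\text{for every }\gamma<\tfrac43\tau^{-1/2}.
\ee
To check this, scale to $t_k=1$ and let
$R(x,y)=\cL(x,1/\Lambda;y,1)+(x-y)^2/\tau$. Because
$w_{1/\Lambda}\le\Lambda^{-1/6}w$, the expression in brackets is at most
$R(x,y)+C-\kappa[w(x)+w(y)]$. The field $R$ is stationary, with marginal
$\tau^{1/3}\chi$. By (F2), its oscillation on a square of side $\epsilon$
exceeds $\epsilon^{1/6}z$ with probability at most
$C\exp(-\kappa\epsilon^{-1/4}z^{3/2})$. For small $\epsilon$ its supremum
on such a square thus obeys the tail bound in (\ref{Mtail}). Summing over
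squares, with $(z+z')^{3/2}\ge z^{3/2}+z'^{3/2}$, proves (\ref{Mtail}). The
same argument gives $\PP[V_0>n]\le Ce^{-\kappa n^{3/2}}$, which does not
affect exponential rates in $n$.

Persistence above $ct^{1/3}$ on $[1,t_n]$ implies $t_k^{-1/3}V_k>c-1$ for
$1\le k\le n$. Summing over $k$, we find on $\{V_0\le n\}$ that
\[
\frac1n\sum_{k=1}^nM_k^+\ge\tilde c=(c-1)(1-\Lambda^{-1/3})-1 ,
\]
where $M_k^+=\max(M_k,0)$. By convexity
$\sum(M_k^+)^{3/2}\ge n\tilde c^{3/2}$ for large $c$. By (\ref{Mtail}) and
the exponential Markov inequality, this has probability at most
$(C_\gamma e^{-\gamma\tilde c^{3/2}})^n$ for every
$\gamma<\frac43\tau^{-1/2}$. Hence
\be
\label{down}
\liminf_{c\to\infty}\frac{\theta_+(c)}{c^{3/2}}\ge
\frac43\,\frac{(1-\Lambda^{-1/3})^{3/2}}{(1-1/\Lambda)^{1/2}\ln\Lambda}.
\ee
As $\Lambda\downarrow1$, the right hand sides of (\ref{up}) and
(\ref{down}) both tend to $4/(9\sqrt3)$.

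Finally, following the line $x=0$ gives
$\fh(0,2^k)\ge\chi_0+\sum_{j=1}^k2^{(j-1)/3}\chi_j$, with independent
copies $\chi_j$ of $\chi$. Suppose that $\fh(0,2^k)<-c\,2^{k/3}$ for
$0\le k<n$. Dividing by $2^{k/3}$ and summing over $k$ yields
$\sum_{j<n}\chi_j^-\ge\kappa cn$, where $\chi_j^-=\max(-\chi_j,0)$. By
convexity $\sum_{j<n}(\chi_j^-)^3\ge\kappa c^3n$. The cubic lower tail of
$\chi$ bounds the probability of this by $(Ce^{-\kappa c^3})^n$. Thus
$\theta_-(-c)\ge\kappa c^3-C$, which completes the proof of (III).

These arguments do not determine the numerical values of $\theta_\pm$ at
$c=m$, and they prove the inequality between the two exponents only for
thresholds far from the mean. We also leave open whether the bounded
amplitude $r^{\theta_\pm}\cP_\pm(m;r)$ converges. Extending (II) to the
lattice models simulated in \cite{kk} would require their convergence to
the fixed point, together with the estimate (\ref{N}) and an analogue of
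(F6).

\begin{thebibliography}{99}

\bibitem{bms} A. J. Bray, S. N. Majumdar and G. Schehr,
Adv. Phys. {\bf 62}, 225 (2013).

\bibitem{kpz} M. Kardar, G. Parisi and Y.-C. Zhang,
Phys. Rev. Lett. {\bf 56}, 889 (1986).

\bibitem{five} J. Krug, H. Kallabis, S. N. Majumdar, S. J. Cornell,
A. J. Bray and C. Sire, Phys. Rev. E {\bf 56}, 2702 (1997).

\bibitem{kk} H. Kallabis and J. Krug, Europhys. Lett. {\bf 45}, 20 (1999),
cond-mat/9809241.

\bibitem{ts} K. A. Takeuchi and M. Sano,
J. Stat. Phys. {\bf 147}, 853 (2012).

\bibitem{mqr} K. Matetski, J. Quastel and D. Remenik,
Acta Math. {\bf 227}, 115 (2021).

\bibitem{dov} D. Dauvergne, J. Ortmann and B. Vir\'ag,
Acta Math. {\bf 229}, 201 (2022).

\bibitem{wu} X. Wu, {\em The KPZ equation and the directed landscape},
arXiv:2301.00547. For earlier work on convergence to the fixed point see
J. Quastel and S. Sarkar, J. Amer. Math. Soc. {\bf 36}, 251 (2023), and
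B. Vir\'ag, arXiv:2008.07241.

\bibitem{twotime} P. L. Ferrari and H. Spohn, SIGMA {\bf 12}, 074 (2016);
R. Basu, S. Ganguly and L. Zhang, Commun. Math. Phys. {\bf 383}, 1805
(2021).

\bibitem{cgh} I. Corwin, P. Ghosal and A. Hammond,
Ann. Probab. {\bf 49}, 832 (2021).

\bibitem{ff} P. L. Ferrari and R. Frings,
{\em On the spatial persistence for Airy processes}, arXiv:1209.6341.

\bibitem{fl} P. L. Ferrari and M. Liu, {\em Exact decay of the persistence
probability in the Airy$_1$ process}, arXiv:2402.10661.

\bibitem{ajrs} T. Alberts, C. Janjigian, F. Rassoul-Agha and
T. Sepp\"al\"ainen, {\em The Green's function of the parabolic Anderson
model and the continuum directed polymer}, arXiv:2208.11255.

\bibitem{hp} Z. Himwich and S. Parekh,
{\em The directed landscape is a black noise}, arXiv:2404.16801.

\bibitem{cg} I. Corwin and P. Ghosal, Duke Math. J. {\bf 169}, 1329 (2020);
Electron. J. Probab. {\bf 25}, no. 66 (2020).

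\bibitem{akq} T. Alberts, K. Khanin and J. Quastel,
Ann. Probab. {\bf 42}, 1212 (2014).

\bibitem{epw} J. D. Esary, F. Proschan and D. W. Walkup,
Ann. Math. Statist. {\bf 38}, 1466 (1967).

\bibitem{cv} N. Champagnat and D. Villemonais, {\em General criteria for
the study of quasi-stationarity}, Electron. J. Probab. {\bf 28} (2023).

\bibitem{fpp} S. Chatterjee, Ann. Probab. {\bf 47}, 2140 (2019);
D. Elboim, {\em Small ball probabilities for the passage time in planar
first-passage percolation}, arXiv:2406.10971.

\bibitem{strassen} V. Strassen, Ann. Math. Statist. {\bf 36}, 423 (1965);
T. Kamae, U. Krengel and G. L. O'Brien, Ann. Probab. {\bf 5}, 899 (1977).

\bibitem{dauvergne} D. Dauvergne, {\em Non-uniqueness times for the
maximizer of the KPZ fixed point}, arXiv:2202.01700, Section 2.

\bibitem{dm} A. Dembo and S. Mukherjee, Ann. Probab. {\bf 43}, 85 (2015).

\bibitem{ddv} S. Das, D. Dauvergne and B. Vir\'ag, {\em Upper tail large
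deviations of the directed landscape}, arXiv:2405.14924.

\end{thebibliography}

\end{document}
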